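\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[The mod $2$ cohomology algebra of oriented Grassmannians]{The mod $2$ cohomology algebra of an arbitrary oriented Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n$ and $k$ we determine the algebra $H^*(\widetilde G_{n,k};\mathbb Z_2)$, where $\widetilde G_{n,k}$ is the manifold of oriented $k$-planes in $\mathbb R^n$. The subalgebra generated by the Stiefel--Whitney classes has a complementary ideal, and the products in this ideal are given by a parity rule. As special cases we find the coefficient that was missing from the description for $\widetilde G_{2^t-1,3}$, and we obtain explicit presentations for $\widetilde G_{n,4}$ with $2^t-3\le n\le2^t+1$ and for $\widetilde G_{2^t,k}$ with $k$ odd.
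\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\label{intro}

For $1\le k<n$, write $G_{n,k}$ for the manifold of $k$-planes in $\mathbb R^n$, $\widetilde G_{n,k}$ for the manifold of oriented $k$-planes, and $p:\widetilde G_{n,k}\to G_{n,k}$ for the double covering. Borel \cite{Borel} presented the algebra $H^*(G_{n,k};\mathbb Z_2)$ in terms of the Stiefel--Whitney classes $w_1,\ldots,w_k$ of the canonical bundle. The Gysin sequence of $p$ relates it to the oriented case through a short exact sequence
\begin{equation}\label{gysin}
0\longrightarrow C\stackrel{p^*}\longrightarrow H^*(\widetilde G_{n,k};\mathbb Z_2)\stackrel{\varphi}\longrightarrow K\longrightarrow0,
\end{equation}
in which $C$ is the cokernel and $K$ the kernel of multiplication by $w_1$ on $H^*(G_{n,k};\mathbb Z_2)$. Both ends can be read off from Borel's presentation. We have
\[C\cong\mathbb Z_2[w_2,\ldots,w_k]/(g_{n-k+1},\ldots,g_n),\]
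where $g_r$ is the part of degree $r$ of $1/(1+w_2+\cdots+w_k)$, and $K$ is the $C$-module dual to $C$. What the sequence leaves open is whether the extension of $C$-modules splits, and how two classes outside $C$ multiply.

These questions have been answered only for small $k$. The manifold $\widetilde G_{n,1}$ is a sphere, and the case $k=2$ is due to Korba\v s and Rusin \cite{KR}. For $k=3$, partial descriptions by Basu and Chakraborty \cite{BC} were completed by Colovi\'c and Prvulovi\'c \cite{CP} for $n=2^t$, and by Jovanovi\'c and Prvulovi\'c \cite{JP} for $n=2^t-3$ and $n=2^t-2$. For $n=2^t-1$ ($t\ge3$) it is shown in \cite[Theorem 1.1(a)]{JP} that
\begin{equation}\label{JPiso}
H^*(\widetilde G_{2^t-1,3};\mathbb Z_2)\cong\frac{\mathbb Z_2[w_2,w_3,a_{2^t-4}]}{\big(g_{2^t-2},g_{2^t-1},a_{2^t-4}^2-g_{2^t-4}a_{2^t-4}-\gamma w_2^{2^t-4}\big)},
\end{equation}
with a coefficient $\gamma\in\mathbb Z_2$ that is not computed there. Matszangosz and Wendt \cite{MW} settled $k=3$ for $2^{t-1}<n\le2^t-4$. They also posed the problem of finding the class of the extension (\ref{gysin}) in general, and observed that the Ext group containing it can be nonzero already for $k=4$. For $k=4$ and $n=2^t$, Colovi\'c, Jovanovi\'c and Prvulovi\'c \cite{CJP} obtained a presentation in which the relation $a_{2^t-4}^2+Pa_{2^t-4}+Q$ involves two unknown polynomials, and they proved that $P\ne0$. Some individual manifolds with $k\ge4$ are treated in \cite{Rusin} and \cite{MW}.

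In this paper we answer both questions for all $n$ and $k$. Let $b_{\ev}$ denote the sum of the even-dimensional components of a class $b$.

\begin{theorem}\label{main}
Let $1\le k<n$. There is a degree-preserving homomorphism of $C$-modules $s:K\to H^*(\widetilde G_{n,k};\mathbb Z_2)$ such that $\varphi\circ s=\mathrm{id}$ and, for homogeneous $b,b'\in K$,
\[s(b)s(b')=\begin{cases}s(bb'),&\text{if $b$ and $b'$ both have even degree,}\\0,&\text{otherwise.}\end{cases}\]
Consequently, $H^*(\widetilde G_{n,k};\mathbb Z_2)$ is isomorphic as a graded algebra to $C\oplus K$ with the multiplication
\[(c,b)\cdot(c',b')=\big(cc',\;cb'+c'b+b_{\ev}b'_{\ev}\big),\]
where the products on the right are induced by the product of $H^*(G_{n,k};\mathbb Z_2)$.
\end{theorem}

In Theorem \ref{presentation} we turn this into a presentation whose generators correspond to the syzygies among $g_{n-k+1},\ldots,g_n$ and whose relations contain no unknown coefficients. We do not list a minimal set of these syzygies for general $n$ and $k$, and Theorem \ref{main} does not require one. In the following cases the answer takes a closed form (the subscript of a variable is its degree).

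\begin{theorem}\label{explicit}
We have the following isomorphisms of graded algebras, where $t\ge3$.
\begin{itemize}
\item[(a)] If neither $k$ nor $n-k$ is divisible by $4$, then
\[H^*(\widetilde G_{n,k};\mathbb Z_2)\cong C\oplus\Hom_{\mathbb Z_2}(C,\mathbb Z_2).\]
Here the second summand is an ideal with zero square, it carries its natural $C$-module structure, and the dual of $C^j$ lies in degree $k(n-k)-j$.
\item[(b)] The isomorphism (\ref{JPiso}) holds with $\gamma=0$:
\[H^*(\widetilde G_{2^t-1,3};\mathbb Z_2)\cong\frac{\mathbb Z_2[w_2,w_3,a_{2^t-4}]}{\big(g_{2^t-2},g_{2^t-1},a_{2^t-4}^2-g_{2^t-4}a_{2^t-4}\big)}.\]
\item[(c)] If $2^t-3\le n\le2^t$, then
\[H^*(\widetilde G_{n,4};\mathbb Z_2)\cong\frac{\mathbb Z_2[w_2,w_3,w_4,a_{2^t-4}]}{\big(g_{n-3},g_{n-2},g_{n-1},g_n,a_{2^t-4}^2-g_{2^{t-1}-2}^2a_{2^t-4}\big)}.\]
\item[(d)] $\displaystyle H^*(\widetilde G_{2^t+1,4};\mathbb Z_2)\cong\frac{\mathbb Z_2[w_2,w_3,w_4,a_{2^t}]}{\big(g_{2^t-2},g_{2^t-1},g_{2^t},a_{2^t}^2-w_4g_{2^{t-1}-2}^2a_{2^t}\big)}$.
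\item[(e)] If $k$ is odd and $k<2^t$, then
\[H^*(\widetilde G_{2^t,k};\mathbb Z_2)\cong\frac{\mathbb Z_2[w_2,\ldots,w_k]}{(g_{2^t-k+1},\ldots,g_{2^t-1})}\otimes\Lambda(a_{2^t-1}).\]
\end{itemize}
\end{theorem}

Part (c) shows that one can take $P=g_{2^{t-1}-2}^2$ and $Q=0$ in \cite{CJP}. Part (e) extends the theorem of \cite{CP} from $k=3$ to every odd $k$.

The proof of Theorem \ref{main} is geometric. We view $\mathbb R^n$ as a space of polynomials and use the sign of the Wronskian to select one of the two lifts of each Schubert cell. To multiply two classes, we place them at different points of the real line and let the points collide. The link between Wronskians and Schubert varieties of osculating flags, including such collisions, goes back to Eisenbud and Harris \cite{EH}, and the topology of the real Wronski map was studied by Eremenko and Gabrielov \cite{EG}. The parity rule was suggested by the twisted product in Franz's model for real toric spaces \cite{Franz}. No results from these three papers are needed below.

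Section \ref{prelim} collects standard facts about the Gysin sequence, supports of cohomology classes and the polynomials $g_r$. We prove Theorem \ref{main} in Section \ref{general} and Theorem \ref{explicit}(a) in Section \ref{mod4}. Section \ref{relations} gives the presentation by generators and relations, from which we derive the rest of Theorem \ref{explicit} in Section \ref{powers}.

\section{Preliminaries on the double covering and on supports}
\label{prelim}

From now on homology and cohomology have coefficients in $\mathbb Z_2$. We put $N=k(n-k)=\dim G_{n,k}$, and we let $\tau:\widetilde G_{n,k}\to\widetilde G_{n,k}$ be the involution that reverses orientations. We identify $C$ with $\im p^*$.

The map $\varphi$ in (\ref{gysin}) is the transfer of the covering $p$. Thus, for $c\in H^*(G_{n,k})$ and $y\in H^*(\widetilde G_{n,k})$,
\begin{equation}\label{transfer}
\varphi\big(p^*(c)\,y\big)=c\,\varphi(y),\qquad p^*\varphi(y)=y+\tau^*y,
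\end{equation}
and Poincar\'e duality carries $\varphi$ to $p_*:H_*(\widetilde G_{n,k})\to H_*(G_{n,k})$. Under the duality pairing of $G_{n,k}$, the ideal $K$ is the orthogonal complement of the ideal $(w_1)$. Hence, as noted in \cite[Section 2]{MW}, there is an isomorphism of $C$-modules
\begin{equation}\label{dual}
K\cong\Hom_{\mathbb Z_2}(C,\mathbb Z_2),
\end{equation}
which makes $K^{N-j}$ dual to $C^j$. In particular, $\dim K=\dim C$.

Let $M$ be a closed $N$-manifold. We say that a class $y\in H^d(M)$ is \emph{supported} on a closed subset $Z$ if its restriction to $M\setminus Z$ is zero. The next lemma contains all that we need about this notion.

\begin{lemma}\label{supports}
{\rm(a)} If $y$ is supported on $Z$ and $y'$ on $Z'$, then $yy'$ is supported on $Z\cap Z'$.

{\rm(b)} If $Z$ is a subcomplex of a finite CW structure on $M$, then $y\in H^d(M)$ is supported on $Z$ if and only if its Poincar\'e dual lies in the image of $H_{N-d}(Z)$.

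{\rm(c)} Suppose that $y$ is supported on each of the closed sets $Z_1,Z_2,\ldots$. Let $Z$ be a closed set that contains the limit of every convergent sequence $V_\nu\in Z_{i_\nu}$ with $i_\nu\to\infty$. Then $y$ is supported on $Z$.
\end{lemma}
\begin{proof}
For (a), lift $y$ and $y'$ to $H^*(M,M\setminus Z)$ and $H^*(M,M\setminus Z')$, and take the relative cup product.

For (b), we use the duality isomorphism $H^{N-d}(M,Z)\cong H_d(M\setminus Z)$, which is compatible with $H^{N-d}(M)\cong H_d(M)$ \cite[Section VI.8]{Bredon}. It shows that $y$ vanishes on $H_d(M\setminus Z)$ exactly when $y\cap[M]$ is annihilated by the kernel of $H^{N-d}(M)\to H^{N-d}(Z)$. Over a field, this says that $y\cap[M]$ comes from $H_{N-d}(Z)$.

For (c), let $L\subset M\setminus Z$ be compact. If $L$ met every $Z_i$, a subsequence of points chosen in the sets $L\cap Z_i$ would converge to a point of $L\cap Z=\emptyset$. So $L$ misses some $Z_i$, and $y|_L=0$. Every singular cycle of $M\setminus Z$ lies in such a set $L$. Therefore $y$ vanishes on $H_d(M\setminus Z)$, and so it restricts to zero in $H^d(M\setminus Z)$.
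\end{proof}

We now turn to the polynomials. Let $\overline w_r$ be the part of degree $r$ of the power series $\overline w=1/(1+w_1+\cdots+w_k)$. Borel's theorem \cite{Borel} states that
\begin{equation}\label{borel}
H^*(G_{n,k})\cong\mathbb Z_2[w_1,\ldots,w_k]/(\overline w_{n-k+1},\ldots,\overline w_n).
\end{equation}
Put $R=\mathbb Z_2[w_2,\ldots,w_k]$, $w=1+w_2+\cdots+w_k$ and $g=1/w=g_0+g_1+\cdots$. Then $g_r=\overline w_r|_{w_1=0}$, $g_1=0$, and
\begin{equation}\label{rec}
g_r=w_2g_{r-2}+\cdots+w_kg_{r-k},\qquad r\ge k.
\end{equation}

We have $g=wg^2$, and $g^2=\sum_rg_r^2$ has terms of even degree only. For $k\in\{3,4\}$ (with $w_4=0$ if $k=3$, and $g_r=0$ for $r<0$) this gives
\begin{equation}\label{doubling}
g_{2r}=g_r^2+w_2g_{r-1}^2+w_4g_{r-2}^2,\qquad g_{2r+3}=w_3g_r^2.
\end{equation}
Starting from $g_1=0$, the second equality yields the known identity \cite{Korbas}
\begin{equation}\label{vanish}
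g_{2^t-3}=0\qquad\text{for } k\in\{3,4\},\ t\ge2.
\end{equation}

For arbitrary $k$, the equality $g=wg^2$ implies $g_{\ev}=w_{\ev}g^2$. So the series $h=w_{\ev}g$ satisfies $h_{\ev}=h^2$, that is, $h_{2r}=h_r^2$. Since $h_1=0$, we get $h_{2^t}=0$. This is the identity of Matszangosz and Wendt \cite[Theorem 1.2]{MW}:
\begin{equation}\label{MWid}
g_{2^t}+\sum_{\substack{2\le j\le k\\ j\text{ even}}}w_jg_{2^t-j}=0,\qquad k<2^t.
\end{equation}

\section{The general case}
\label{general}

Fix $1\le k<n$, and identify $\mathbb R^n$ with the space of real polynomials in $z$ of degree less than $n$. For a subset $I=\{i_1<\cdots<i_k\}$ of $\{0,1,\ldots,n-1\}$ put
\[|I|=i_1+\cdots+i_k-\binom k2.\]
Let $e_I\subset G_{n,k}$ be the set of planes that have a (necessarily unique) basis of the form
\begin{equation}\label{basis}
f_j=z^{i_j}+\sum_{l>i_j,\ l\notin I}c_{jl}z^l,\qquad 1\le j\le k.
\end{equation}
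These are the Schubert cells for the ordered basis $z^{n-1},\ldots,z,1$, and $\dim e_I=N-|I|$. They form a CW structure on $G_{n,k}$ \cite[Section 6]{MS}. Its mod $2$ cellular boundary is zero, since the number of cells is $\binom nk=\dim H^*(G_{n,k})$. Each $e_I$ has two lifts to $\widetilde G_{n,k}$: the cell $e_I^+$ of planes oriented by the basis (\ref{basis}), and $e_I^-=\tau(e_I^+)$. We give $\widetilde G_{n,k}$ the CW structure with these cells.

The Wronskian of polynomials $f_1,\ldots,f_k$ is $\det\big(f_j^{(i-1)}\big)_{i,j=1}^k$. For monomials $z^{l_1},\ldots,z^{l_k}$ it equals $\prod_{a<b}(l_b-l_a)\,z^{l_1+\cdots+l_k-\binom k2}$. By multilinearity, the Wronskian of the basis (\ref{basis}) is
\begin{equation}\label{leading}
\prod_{a<b}(i_b-i_a)\,z^{|I|}+\text{terms of higher degree}.
\end{equation}
In particular it is nonzero, and its lowest coefficient is positive.

A change of basis multiplies the Wronskian by the determinant of the transition matrix. So for $V\in\widetilde G_{n,k}$ we may define $W_V$ as the Wronskian of any positively oriented basis of $V$, divided by the Euclidean norm of its coefficient vector. The map $V\mapsto W_V$ takes values in a finite-dimensional space of polynomials, it is continuous, and $W_{\tau V}=-W_V$.

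For $x\in\mathbb R$ and an integer $d\ge0$ we define the closed sets
\begin{align*}
Z_d(x)&=\big\{V\in\widetilde G_{n,k}\mid(z-x)^d\text{ divides }W_V\big\},\\
Z_d^\pm(x)&=\big\{V\in\widetilde G_{n,k}\mid W_V=(z-x)^dF\text{ for a polynomial }F\text{ with }\pm F(x)\ge0\big\}.
\end{align*}
By (\ref{leading}), $Z_d(0)$ is the $(N-d)$-skeleton of $\widetilde G_{n,k}$, and
\begin{equation}\label{half}
Z_d^\pm(0)=Z_{d+1}(0)\cup\bigcup_{|I|=d}e_I^\pm
\end{equation}
is a subcomplex. Let $H_\pm^d\subset H^d(\widetilde G_{n,k})$ be the subspace of classes supported on $Z_d^\pm(0)$, and let $H_\pm=\bigoplus_dH_\pm^d$. Since $\tau$ interchanges $Z_d^+(0)$ and $Z_d^-(0)$, we have $\tau^*H_+=H_-$. We will show that $H_+$ is an ideal complementary to $C$.

\begin{lemma}\label{move}
{\rm(a)} Every class in $H^d(\widetilde G_{n,k})$ is supported on $Z_d(0)$, and only the zero class is supported on $Z_{d+1}(0)$.

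{\rm(b)} A class in $H_+^d$ is supported on $Z_d^+(x)$ for every $x\in\mathbb R$.
\end{lemma}
\begin{proof}
Every class in $H_{N-d}(\widetilde G_{n,k})$ comes from the $(N-d)$-skeleton, while the $(N-d-1)$-skeleton has no homology in dimension $N-d$. So (a) follows from Lemma \ref{supports}(b).

The translation $f(z)\mapsto f(z+x)$ induces a homeomorphism $T_x$ of $\widetilde G_{n,k}$, and $W_{T_xV}(z)$ is a positive multiple of $W_V(z+x)$. Hence $T_x^{-1}(Z_d^+(0))=Z_d^+(x)$. If $y\in H_+^d$, then $T_x^*y$ is supported on $Z_d^+(x)$. The maps $T_{\lambda x}$, $0\le\lambda\le1$, form a homotopy from the identity to $T_x$, so $T_x^*y=y$.
\end{proof}

\begin{proposition}\label{complement}
The map $\varphi$ restricts to an isomorphism $H_+\to K$.
\end{proposition}
\begin{proof}
By (\ref{half}) and Lemma \ref{supports}(b), Poincar\'e duality identifies $H_+^d$ with the subspace $D\subset H_{N-d}(\widetilde G_{n,k})$ of classes represented by cellular cycles of the form $\sum_{|I|=d}\alpha_Ie_I^+$. It identifies $\varphi$ with $p_*$, and $\im\varphi=K$. So we must show that $p_*$ maps $D$ isomorphically onto $p_*H_{N-d}(\widetilde G_{n,k})$.

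The image of a cycle $\sum\alpha_Ie_I^+$ is $\sum\alpha_Ie_I$. The cellular boundary of $G_{n,k}$ vanishes, so this image is homologous to zero only if all $\alpha_I$ are zero. This proves injectivity.

Each chain $e_I^++e_I^-$ is the transfer of the cycle $e_I$. It is therefore a cycle, and $p$ sends it to zero. Given any cycle $\sum(\alpha_Ie_I^++\beta_Ie_I^-)$, we add $\sum\beta_I(e_I^++e_I^-)$ to it. The result is the cycle $\sum(\alpha_I+\beta_I)e_I^+$, which represents an element of $D$ and has the same image under $p$. This proves surjectivity.
\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}\label{collision}
Let $y\in H^d(\widetilde G_{n,k})$ and $y'\in H_+^{d'}$.
\begin{itemize}
\item[(a)] We have $yy'\in H_+^{d+d'}$.
\item[(b)] If $d'$ is odd and $y\in H_+^d$, or if $d'$ is even and $y\in H_-^d$, then $yy'=0$.
\end{itemize}
\end{proposition}
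\begin{proof}
In case (a) put $Y=Z_d(0)$. In case (b) put $Y=Z_d^\eta(0)$, where $\eta$ is the sign of $(-1)^{d'+1}$. In both cases $y$ is supported on $Y$. By Lemmas \ref{move}(b) and \ref{supports}(a), the product $yy'$ is supported on $Y\cap Z_{d'}^+(1/i)$ for every integer $i\ge1$.

We wish to apply Lemma \ref{supports}(c). So consider a sequence $V_\nu\in Y\cap Z_{d'}^+(x_\nu)$, where $x_\nu>0$ and $x_\nu\to0$, and suppose that it converges to $V$. Since $x_\nu\ne0$, there are polynomials $F_\nu$ such that
\[W_{V_\nu}=z^d(z-x_\nu)^{d'}F_\nu.\]
In division by a monic polynomial of fixed degree, the quotient depends continuously on the dividend and the divisor. Therefore $F_\nu$ converges to a polynomial $F$, and
\[W_V=z^{d+d'}F.\]

The condition $V_\nu\in Z_{d'}^+(x_\nu)$ says that $x_\nu^dF_\nu(x_\nu)\ge0$. Hence $F_\nu(x_\nu)\ge0$, and in the limit $F(0)\ge0$. This means that $V\in Z_{d+d'}^+(0)$. By Lemma \ref{supports}(c), $yy'$ is supported on $Z_{d+d'}^+(0)$, which proves (a).

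In case (b) we also have $V_\nu\in Z_d^\eta(0)$, that is,
\[(-1)^{d'+1}(-x_\nu)^{d'}F_\nu(0)\ge0.\]
Hence $F_\nu(0)\le0$, and in the limit $F(0)\le0$. Together with $F(0)\ge0$ this gives $F(0)=0$, so $V\in Z_{d+d'+1}(0)$. By Lemma \ref{supports}(c), the class $yy'$, of degree $d+d'$, is supported on $Z_{d+d'+1}(0)$. It is zero by Lemma \ref{move}(a).
\end{proof}

We now define $s:K\to H_+$ to be the inverse of the isomorphism in Proposition \ref{complement}. Then $\varphi\circ s=\mathrm{id}$ and $H^*(\widetilde G_{n,k})=C\oplus H_+$.

Let $c\in H^*(G_{n,k})$ and $b\in K$. The class $p^*(c)s(b)$ lies in $H_+$ by Proposition \ref{collision}(a), and $\varphi$ maps it to $cb$ by (\ref{transfer}). Thus
\begin{equation}\label{linear}
p^*(c)\,s(b)=s(cb),
\end{equation}
and $s$ is a homomorphism of $C$-modules.

Let $b,b'\in K$ be homogeneous. If one of them has odd degree, then $s(b)s(b')=0$ by Proposition \ref{collision}(b) and commutativity. Suppose that both have even degree. Since $\tau^*s(b)\in H_-$, the same proposition gives $\tau^*s(b)\cdot s(b')=0$. Using (\ref{transfer}) and (\ref{linear}), we obtain
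\begin{equation}\label{product}
s(b)s(b')=\big(s(b)+\tau^*s(b)\big)s(b')=p^*(b)\,s(b')=s(bb').
\end{equation}
The map $(c,b)\mapsto c+s(b)$ is therefore the required isomorphism of algebras, and Theorem \ref{main} is proved.

\medskip

We record one consequence. The cup-length $\cl(A)$ of a graded algebra $A$ is the largest number of elements of positive degree whose product is nonzero. For $k=4$ and $n\ge17$, the following equality is a theorem of Suboti\'c \cite[Theorem 4.2]{Subotic}.

\begin{corollary}
For all $1\le k<n$ we have $\cl\big(H^*(\widetilde G_{n,k})\big)=\cl(C)+1$.
\end{corollary}
\begin{proof}
In a nonzero product of maximal length we may assume that each factor is homogeneous and lies in $C$ or in $s(K)$. If two factors $s(b)$ and $s(b')$ occur, then their degrees are even, and by (\ref{product}) we can replace $s(b)$ with $p^*(b)\in C$. So we may assume that at most one factor lies outside $C$, which gives the upper bound.

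Conversely, let $c\in C$ be a nonzero product of $\cl(C)$ homogeneous elements of positive degree. By (\ref{dual}), $cb\ne0$ for some homogeneous $b\in K$, and $b$ has positive degree because $w_1\neq0$. Then $c\,s(b)=s(cb)\ne0$.
\end{proof}

\section{The case when $4$ divides neither $k$ nor $n-k$}
\label{mod4}

By Theorem \ref{main} and (\ref{dual}), part (a) of Theorem \ref{explicit} amounts to the claim that $s(b)s(b')=0$ for all $b,b'\in K$ of even degree. This follows from Proposition \ref{collision}(b) once we have the next statement.

\begin{proposition}
If neither $k$ nor $n-k$ is divisible by $4$, then $H_+^d=H_-^d$ for every even $d$.
\end{proposition}
\begin{proof}
For $j\ge0$ define a character $\chi_j$ of the group $\{\pm1\}^2$ by
\[\chi_j(\alpha,\beta)=\alpha^j\beta^{\binom j2}.\]
Then $\chi_0$ is trivial, and $\chi_i=\chi_j$ if and only if $i\equiv j\pmod4$. By hypothesis, $\chi_k$ differs from $\chi_0$ and from $\chi_n$, which are the only characters that are trivial on $\ker\chi_n$. So we can choose $(\alpha,\beta)$ with $\chi_n(\alpha,\beta)=1$ and $\chi_k(\alpha,\beta)=-1$.

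The linear automorphism $f(z)\mapsto\alpha f(\beta z)$ of $\mathbb R^n$ has determinant $\chi_n(\alpha,\beta)=1$. Since $SL_n(\mathbb R)$ is connected, the induced homeomorphism $\rho$ of $\widetilde G_{n,k}$ is homotopic to the identity. On the other hand,
\[W_{\rho V}(z)=\chi_k(\alpha,\beta)\,W_V(\beta z)=-W_V(\beta z).\]
For even $d$, it follows that $\rho$ interchanges $Z_d^+(0)$ and $Z_d^-(0)$. Hence $H_-^d=\rho^*H_+^d=H_+^d$.
\end{proof}

This proves Theorem \ref{explicit}(a).

\section{Generators and relations}
\label{relations}

By a \emph{syzygy} we mean a $k$-tuple $u=(u_{n-k+1},\ldots,u_n)$ of elements of $R$ such that $\sum_ru_rg_r=0$. It has degree $d$ if each $u_r$ is homogeneous of degree $d+1-r$. The syzygies form a finitely generated graded $R$-module $U$. Let $U_0$ be the submodule generated by the tuples that have $g_r$ in position $q$, $g_q$ in position $r$ and zeros elsewhere ($q\ne r$). We call its elements \emph{trivial}.

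For $u\in U$, the polynomial $\sum_ru_r\overline w_r$ vanishes modulo $w_1$. So there is a unique $b_u\in\mathbb Z_2[w_1,\ldots,w_k]$ with
\begin{equation}\label{bu}
w_1b_u=\sum_ru_r\overline w_r.
\end{equation}
By (\ref{borel}), its cohomology class $[b_u]$ lies in $K$. We also put
\begin{equation}\label{ell}
\ell(u)=\sum_{r\text{ odd}}u_r\,g_{(r-1)/2}^2\in R.
\end{equation}
Part (a) of the next lemma is the description of $K$ as Koszul homology from \cite{MW}. We include its short proof.

\begin{lemma}\label{koszul}
{\rm(a)} The map $u\mapsto[b_u]$ induces an isomorphism of graded $R$-modules $U/U_0\to K$.

{\rm(b)} The class $p^*[b_u]\in C$ is the coset of $\ell(u)$.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the Koszul complex of $\overline w_{n-k+1},\ldots,\overline w_n$ over $\mathbb Z_2[w_1,\ldots,w_k]$. These $k$ homogeneous polynomials in $k$ variables have a finite-dimensional quotient, so they form a regular sequence, and $H_1(\mathcal K)=0$. Multiplication by $w_1$ is injective on $\mathcal K$, and its cokernel is the Koszul complex of $g_{n-k+1},\ldots,g_n$ over $R$, whose first homology is $U/U_0$. The long exact homology sequence therefore contains
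\[0\longrightarrow U/U_0\longrightarrow H^*(G_{n,k})\stackrel{w_1}\longrightarrow H^*(G_{n,k}),\]
and the connecting map is $u\mapsto[b_u]$. This proves (a).

For (b), note that $\partial\overline w/\partial w_1=\overline w^2=\sum_j\overline w_j^2$. So $\partial\overline w_r/\partial w_1$ equals $\overline w_{(r-1)/2}^2$ for odd $r$ and vanishes for even $r$. Differentiating (\ref{bu}) with respect to $w_1$ and then setting $w_1=0$, we get $b_u|_{w_1=0}=\ell(u)$.
\end{proof}

\begin{theorem}\label{presentation}
Let $1\le k<n$, and let $u^1,\ldots,u^m$ be syzygies of degrees $d_1,\ldots,d_m$ whose cosets generate $U/U_0$. Then there is an isomorphism of graded algebras
\[H^*(\widetilde G_{n,k})\cong R[y_1,\ldots,y_m]/\mathcal J,\]
where $y_i$ has degree $d_i$ and the ideal $\mathcal J$ is generated by the following elements:
\begin{itemize}
\item $g_{n-k+1},\ldots,g_n$;
\item $\sum_if_iy_i$, for all $f_1,\ldots,f_m\in R$ such that $\sum_if_iu^i$ is trivial;
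\item $y_iy_j-\ell(u^i)y_j$, for all $i,j$ such that $d_i$ and $d_j$ are both even;
\item $y_iy_j$, for all other $i,j$.
\end{itemize}
\end{theorem}
\begin{proof}
Send $y_i$ to $s[b_{u^i}]$. By Theorem \ref{main}, (\ref{product}) and Lemma \ref{koszul}, all the listed elements go to zero. So we have a morphism of $R$-algebras $\Psi:R[y_1,\ldots,y_m]/\mathcal J\to H^*(\widetilde G_{n,k})$.

By Lemma \ref{koszul}(a) and the first two kinds of relations, there is an $R$-linear map $\Theta:C\oplus K\to R[y_1,\ldots,y_m]/\mathcal J$ that sends $(1,0)$ to $1$ and $(0,[b_{u^i}])$ to $y_i$. The last two kinds of relations show that $\Theta$ is onto. The composition $\Psi\circ\Theta$ is the bijection $(c,b)\mapsto c+s(b)$, so $\Psi$ is an isomorphism.
\end{proof}

When one of the polynomials $g_{n-k+1},\ldots,g_n$ is redundant, a single additional generator is enough.

\begin{proposition}\label{cyclic}
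Suppose that there is a syzygy $u$ of degree $d$ with $u_q=1$ for some $q$. Then
\[H^*(\widetilde G_{n,k})\cong\begin{cases}C[a_d]/\big(a_d^2-\ell(u)a_d\big),&\text{if $d$ is even,}\\ C\otimes\Lambda(a_d),&\text{if $d$ is odd.}\end{cases}\]
\end{proposition}
\begin{proof}
The $k-1$ polynomials $g_r$ with $n-k+1\le r\le n$ and $r\ne q$ generate the ideal $(g_{n-k+1},\ldots,g_n)$, which has finite codimension in $R$. As $R$ has $k-1$ variables, they form a regular sequence. Hence every syzygy whose $q$-th component is zero is trivial. This applies to $v+v_qu$ for every $v\in U$, so $U/U_0$ is generated by $u$.

By Lemma \ref{koszul}(a), $K$ is generated by $[b_u]$. Since $\dim K=\dim C$, it is a free $C$-module of rank one. Therefore $H^*(\widetilde G_{n,k})$ is a free $C$-module with basis $1$ and $s[b_u]$. The square of $s[b_u]$ is given by Theorem \ref{main}, (\ref{product}) and Lemma \ref{koszul}(b).
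\end{proof}

\section{The cases with $n$ close to a power of two}
\label{powers}

Let $t\ge3$. Each of the remaining parts of Theorem \ref{explicit} comes from Proposition \ref{cyclic}, applied to a suitable syzygy.

First let $k\in\{3,4\}$ and $n-k+1\le2^t-3\le n$. By (\ref{vanish}), the tuple $u$ with $u_{2^t-3}=1$ and all other components zero is a syzygy of degree $2^t-4$. By (\ref{ell}),
\[\ell(u)=g_{2^{t-1}-2}^2.\]
For $k=4$ this proves Theorem \ref{explicit}(c). For $k=3$, (\ref{doubling}) and (\ref{vanish}) give
\[g_{2^t-4}=g_{2^{t-1}-2}^2+w_2g_{2^{t-1}-3}^2=\ell(u),\]
and taking $n=2^t-1$ proves Theorem \ref{explicit}(b). It is shown in \cite[Section 3]{JP} that $\gamma$ does not depend on the choice of the indecomposable class of degree $2^t-4$, and that $\gamma=0$ exactly when the cube of this class is nonzero. So this cube is nonzero for all $t\ge3$. For $k=3$ and $n\in\{2^t-3,2^t-2\}$, the polynomial $g_{2^t-4}$ is zero in $C$, and we recover parts (b) and (c) of \cite[Theorem 1.1]{JP}.

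Next let $k=4$ and $n=2^t+1$. By (\ref{rec}) and (\ref{vanish}),
\[g_{2^t+1}+w_2g_{2^t-1}+w_3g_{2^t-2}=0.\]
This is a syzygy $u$ of degree $2^t$ with $u_{2^t+1}=1$, so the generator $g_{2^t+1}$ can be omitted from the presentation of $C$. By (\ref{ell}) and (\ref{doubling}),
\[\ell(u)=g_{2^{t-1}}^2+w_2g_{2^{t-1}-1}^2=g_{2^t}+w_4g_{2^{t-1}-2}^2.\]
Since $g_{2^t}$ is zero in $C$, Theorem \ref{explicit}(d) follows.

Finally, let $k$ be odd and $n=2^t$. Every even $j\le k$ satisfies $n-j\ge n-k+1$, so (\ref{MWid}) is a syzygy $u$ with $u_{2^t}=1$. Thus $g_{2^t}$ can be omitted from the presentation of $C$. The degree of $u$ is $2^t-1$, which is odd, and Proposition \ref{cyclic} gives Theorem \ref{explicit}(e). This completes the proof of Theorem \ref{explicit}.

\end{document}
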